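\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\eps}{\varepsilon}

\title{Arbitrary temperature dependence of the relaxation time\\
in the ferromagnetic XY model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the question of whether the Glauber dynamics of a ferromagnet in
zero field always slows down when the temperature is lowered or the couplings
are increased. For the XY model the answer to both parts is negative. In fact,
on the exponential scale the temperature dependence is unrestricted: every
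non-negative continuous function on a compact temperature interval is uniformly
approximated by the exponential growth rate of the relaxation time along a
sequence of unweighted planar graphs. Where the function vanishes, the
relaxation time is at most polynomial. We also treat clock models with many
states. The original question, for the Ising model, is not settled here.
\end{abstract}

\section*{Introduction}

This paper concerns the relaxation time $\trel$, the inverse of the spectral
gap, of the heat-bath Glauber dynamics for a ferromagnet on a finite graph.
There is no external field and no boundary condition. We ask how $\trel$ depends
on the inverse temperature $\beta$ and on the individual couplings.

At equilibrium, the two-point correlations increase with every coupling. For the
Ising model this is Griffiths' inequality, and Ginibre \cite{Gi} extended it to
the XY and clock models. Peres conjectured a dynamical counterpart for the Ising
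model: $\trel$ should be non-decreasing in $\beta$ and in every coupling, on every
graph; see the chapter on open problems in \cite{LPW}. Nacu \cite{Na} proved
monotonicity in the couplings on cycles, and Kargin \cite{Ka} proved monotonicity
in the temperature for the mean-field model.

We answer both parts of this question for the XY model. Monotonicity in the
couplings fails by an exponential factor already on the cycle with five vertices,
so that Nacu's theorem has no XY analogue (Theorem~\ref{Tcycle}). Our main result,
Theorem~\ref{Tprofile}, concerns the temperature, with all couplings equal. It
implies that for any two disjoint compact sets $A,B\subset(0,\infty)$ there are
connected planar graphs $G_N$ with $O(N)$ vertices such that, for large $N$,
\[
\trel(G_N,\beta)\ge e^{cN}\quad\hbox{for all }\beta\in A,\qquad
\trel(G_N,\beta)\le N^{C}\quad\hbox{for all }\beta\in B .
\]
Thus, on cooling, the dynamics can switch between exponentially slow and
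polynomially fast relaxation any prescribed number of times. We are not aware of
an earlier counterexample for this model. The method does not decide Peres's
conjecture itself, nor its analogue for the Potts model; Remark~\ref{Rpotts}
explains why.

The slow states that we use are well known. They are the twisted states of a
ring, studied for coupled oscillators in \cite{WSG}. Their metastability in the
periodic XY chain, and its effect on the relaxation time, were analysed in
\cite{CS} and \cite{COS}. It is also known, for oscillator networks, that
strengthening a link can destroy a stable phase-locked state \cite{WT}.

For a fixed energy function, lowering the temperature multiplies all barriers by
the same factor. We therefore work with a free energy. Our graphs contain a fixed
number of hubs, joined by many parallel paths. Averaging over the spins on the
paths produces an effective interaction between the hubs, as in the classical
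decoration transformation \cite{Fi}. Paths of different lengths respond to
cooling at different rates. This allows us to build a pentagon whose five
effective couplings are comparable only in a narrow temperature window. Its
twisted state is metastable inside the window and disappears outside it. Such
pentagons are then combined.

The relation between a spectral gap and the depth of an energy landscape is due
to Holley and Stroock \cite{HS} and to Holley, Kusuoka and Stroock \cite{HKS}. We
follow their path method, but give a full proof, since here the number of spins
grows with $N$.

\section{Problem setup}

Let $\T=\mathbb R/2\pi\mathbb Z$ and let $G=(V,E)$ be a finite graph with couplings
$J_e\ge0$. The XY model is the probability measure on $\T^V$ given by
\[
\mu(d\theta)\ \propto\ \exp\Big(\sum_{e=xy\in E}J_e\cos(\theta_x-\theta_y)\Big)\,d\theta .
\]
In the heat-bath dynamics each spin is resampled, at rate one, from its
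conditional law given all the others. The Dirichlet form and the relaxation time
are
\begin{equation}\label{form}
\E(f)=\sum_{x\in V}\int\Var_x(f)\,d\mu=\sum_{x\in V}\inf_{g_x}\int(f-g_x)^2\,d\mu,
\qquad
\trel=\sup_f\frac{\Var_\mu(f)}{\E(f)} .
\end{equation}
Here $\Var_x$ is the conditional variance in $\theta_x$, and $g_x$ runs over the
functions that do not depend on $\theta_x$. We write $\trel(G,J)$, or
$\trel(G,\beta)$ when all couplings equal $\beta$. Three standard facts will be
used.
\begin{itemize}
\item[--] Functions of a single spin show that $\trel\ge1$.
\item[--] If the density of a measure is multiplied by a function with values in
$[K^{-1},K]$, then the ratio in \eqref{form} changes by a factor of at most $K^2$.
Indeed, its numerator and denominator are made of infima of integrals of
squares.
\item[--] For a product measure, the variance is at most the sum of the expected
conditional variances in the factors (the Efron--Stein inequality).
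\end{itemize}

We now describe the graphs. A \emph{skeleton} is a finite graph with $k$ vertices,
called \emph{hubs}, in which each edge $e$ carries an integer $\ell_e\ge1$ and a
real number $a_e>0$. For $N\ge2$ let $G_N$ be obtained by replacing $e$ with
$\lceil a_eN\rceil$ internally disjoint paths, each with $\ell_e$ edges. This graph
has $O(N)$ vertices and edges. It is simple if all $\ell_e\ge2$, and planar if the
skeleton is planar. When $\ell_e=1$, the parallel edges act as one edge with
coupling $\lceil a_eN\rceil\beta$.

Throughout, $\beta$ ranges over a compact interval $I\subset(0,\infty)$. The
letters $C$ and $c$ denote positive constants that depend only on the skeleton
and on $I$.

Let $p_{\ell,\beta}$ be the $\ell$-fold convolution of the probability density
proportional to $e^{\beta\cos\varphi}$, with respect to the normalized Haar measure
on $\T$. Integrating out the inner spins of a path of length $\ell$ between hubs
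$x$ and $y$ leaves the factor $p_{\ell,\beta}(\theta_x-\theta_y)$. Hence the density
$\bar\mu$ of the hub configuration $h\in\T^k$ satisfies
\begin{equation}\label{marg}
\frac{c}{Z}\,e^{-NU_\beta(h)}\le\bar\mu(h)\le\frac{C}{Z}\,e^{-NU_\beta(h)},
\qquad
U_\beta(h)=-\sum_{e=xy}a_e\log p_{\ell_e,\beta}(h_x-h_y),
\end{equation}
where $Z=Z(N,\beta)$ is a normalizing constant. The free energy $U_\beta(h)$ is
smooth in $(\beta,h)$.

The \emph{depth} of a continuous function $U$ on $\T^k$ is
\begin{equation}\label{depth}
D(U)=\sup_{h,h'}\Big(\inf_{\gamma}\max_\gamma U-\max\{U(h),U(h')\}\Big),
\end{equation}
where $\gamma$ runs over the continuous paths from $h$ to $h'$. It has the
properties
\begin{equation}\label{Dprop}
\begin{gathered}
D(tU)=tD(U)\quad(t>0),\qquad |D(U)-D(U')|\le2\|U-U'\|_\infty,\\
D(U_1\oplus U_2)=\max\{D(U_1),D(U_2)\},
\end{gathered}
\end{equation}
where $(U_1\oplus U_2)(h_1,h_2)=U_1(h_1)+U_2(h_2)$. The first two are immediate.
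For the upper bound in the third, join each endpoint to a fixed global minimum by
moving first one component and then the other. For the lower bound, take
endpoints with one component at its global minimum, and project the path onto the
other component.

\section{Relaxation time and the free energy of the hubs}

In this section we show that the spins on the paths affect the exponential order
of $\trel$ only through $U_\beta$.

\begin{theorem}\label{Trate}
For every skeleton, all $\beta\in I$ and all $N\ge2$,
\[
\big|\log\trel(G_N,\beta)-N\,D(U_\beta)\big|\le C\log N .
\]
\end{theorem}

Divide $\T^k$ into $N^k$ closed cubes of side $2\pi/N$. Two cubes are
\emph{adjacent} if they share a face. We identify a cube $Q$ with the event
$\{h\in Q\}$. The upper bound rests on a local Poincar\'e inequality.

\begin{lemma}\label{Llocal}
For adjacent cubes $Q,Q'$ and every $f\in L^2(\mu)$,
\[
\inf_{b\in\mathbb R}\int_{Q\cup Q'}(f-b)^2\,d\mu\le C\,\E(f).
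\]
\end{lemma}

\begin{proof}
Write $\theta=(h,\sigma)$, where $\sigma$ collects the inner spins of the paths, and
let $w(h,\sigma)$ be the density of $\mu$. Fix $h^0\in Q$ and put
\[
\nu(dh,d\sigma)=\mathbf 1_{Q\cup Q'}(h)\,w(h^0,\sigma)\,dh\,d\sigma .
\]
The hubs have degree at most $CN$, and $Q\cup Q'$ has diameter at most $C/N$.
Therefore $c\nu\le\mathbf 1_{Q\cup Q'}\mu\le C\nu$.

Up to normalization, $\nu$ is a product measure. It has one uniform factor for
each hub and one factor for each path. The factor of a path involves a bounded
number of spins, and its density with respect to the uniform measure lies in
$[c,C]$. By the last two facts listed after \eqref{form}, the heat-bath
relaxation time of this factor is at most $C$. The Efron--Stein inequality for
$\nu$ now gives
\[
\inf_b\int(f-b)^2\,d\nu\le C\sum_x\inf_{g_x}\int(f-g_x)^2\,d\nu .
\]
Since $\nu\le C\mu$, the right-hand side is at most $C\E(f)$.
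\end{proof}

A heat-bath update can move a hub by a macroscopic amount. The next lemma shows
that such moves do not help in crossing a barrier.

\begin{lemma}\label{Lgrad}
For the XY model on any graph and every Lipschitz function $f$,
\[
\E(f)\le\pi^2\int|\nabla f|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
After a rotation, the conditional density $p$ of one spin is proportional to
$e^{r\cos t}$ on $[-\pi,\pi]$, for some $r\ge0$. In particular it is
non-increasing in $|t|$. For a function $f$ of this spin,
\[
\int_0^\pi(f(t)-f(0))^2p(t)\,dt
\le\pi\int_0^\pi f'(u)^2\int_u^\pi p(t)\,dt\,du
\le\pi^2\int_0^\pi f'(u)^2p(u)\,du .
\]
The same holds on $[-\pi,0]$. Thus $\Var_p(f)\le\pi^2\int f'^2p$. It remains to
integrate over the other spins and sum over the vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trate}]
Write $U=U_\beta$ and $D=D(U)$. By \eqref{marg}, the mass $\mu(Q)$ is within a
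constant factor of $N^{-k}e^{-NU(h)}/Z$ for every $h\in Q$.

\smallskip
\emph{Upper bound.} Let $f_Q$ be the conditional mean of $f$ on $Q$.
Lemma~\ref{Llocal} implies that, for adjacent cubes,
\begin{equation}\label{step}
\int_Q(f-f_Q)^2\,d\mu\le C\E(f),\qquad
(f_Q-f_{Q'})^2\le\frac{C\,\E(f)}{\min\{\mu(Q),\mu(Q')\}} .
\end{equation}
Fix a global minimum point of $U$ and a cube $Q_0$ containing it. By
\eqref{depth}, a point $h\in Q$ is joined to this minimum by a path on which
$U\le U(h)+D+1/N$. Among the cubes that meet the path there is a chain of distinct,
successively adjacent cubes from $Q$ to $Q_0$. It has at most $N^k$ members, each
of mass at least $c\,e^{-ND}\mu(Q)$. Applying \eqref{step} along the chain we get
\[
\int_Q(f-f_{Q_0})^2\,d\mu\le CN^{2k}e^{ND}\E(f).
\]
Summation over $Q$ yields $\trel\le CN^{3k}e^{ND}$.

\smallskip
\emph{Lower bound.} Since $\trel\ge1$, we may assume that $D\ge3/N$. By
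\eqref{depth} there are points $h,h'$ lying in different components of the open
set $\{U<b\}$, where
\[
v=\max\{U(h),U(h')\},\qquad b=v+D-1/N .
\]
Let $\Omega$ be the component containing $h$, and consider the following function
of the hubs:
\[
f=\mathbf 1_\Omega\,\min\{1,\,N(b-U)\}.
\]
It is Lipschitz with constant $CN$, and its gradient vanishes where $U<b-1/N$. By
Lemma~\ref{Lgrad} and \eqref{marg},
\[
\E(f)\le\pi^2\int|\nabla f|^2\,d\mu\le CN^2e^{-Nb}/Z .
\]
On the balls of radius $c/N$ around $h$ and $h'$ we have $U\le v+1/N\le b-1/N$. So
$f=1$ on the first ball and $f=0$ on the second. Consequently
$\Var_\mu(f)\ge cN^{-k}e^{-Nv}/Z$, and $\trel\ge cN^{-k-2}e^{ND}$.
\end{proof}

\section{Dependence on the couplings and on the temperature}

Let $C_5$ be the cycle with vertices $1,\dots,5$. For $h\in\T^5$ put
$\varphi_i=h_i-h_{i-1}$, where $h_0=h_5$. We consider the energies
\[
W_s(h)=-\sum_{i=1}^5e^{is}\cos\varphi_i,\qquad s\in\mathbb R ,
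\]
in which $i$ is the index of an edge, so that the weights $e^{is}$ are real. The
five weights are equal at $s=0$ and very unequal when $|s|$ is large. Set
$S=\log100$.

\begin{proposition}\label{Ppent}
{\rm(a)} $D(W_0)>0$.

{\rm(b)} Let $u_1,\dots,u_5$ be even $C^2$ functions on $\T$ such that the first
and second derivatives of each $u_i+\cos$ are bounded in absolute value by
$1/100$. If $|s|\ge S$, then the function $\sum_{i=1}^5e^{is}u_i(\varphi_i)$ has depth
zero.
\end{proposition}

The proof can be found in the Appendix. The statement about the couplings follows
at once.

\begin{theorem}\label{Tcycle}
On $C_5$ let $J=(1,1,1,1,1)$ and $J'=(100,100^2,\dots,100^5)$. Although $J'>J$ on
every edge, for all large integers $N$
\[
\trel(C_5,NJ)\ge e^{cN},\qquad \trel(C_5,NJ')\le N^C .
\]
\end{theorem}

\begin{proof}
Take the skeleton $C_5$ with $\ell_e=1$, $\beta=1$, and $a=J$ or $a=J'$. Up to an
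additive constant, the free energy is $W_0$ in the first case and $W_S$ in the
second. Apply Theorem~\ref{Trate} and Proposition~\ref{Ppent}.
\end{proof}

To make the temperature play the role of $s$, we need the effective interaction of
a long path. Let
\[
\rho(\beta)=\frac{\int_\T\cos\varphi\;e^{\beta\cos\varphi}\,d\varphi}
{\int_\T e^{\beta\cos\varphi}\,d\varphi},
\qquad
u_{\ell,\beta}=-\frac{\log p_{\ell,\beta}}{2\rho(\beta)^\ell}.
\]

\begin{proposition}\label{Ppath}
The function $\rho$ is continuous and strictly increasing on $(0,\infty)$, with
values in $(0,1)$. The functions $u_{\ell,\beta}$ are even, and
$u_{\ell,\beta}\to-\cos$ in $C^2(\T)$ as $\ell\to\infty$, uniformly in $\beta\in I$.
\end{proposition}

This proposition is also proved in the Appendix. We come to the main result.

\begin{theorem}\label{Tprofile}
Let $\Phi:I\to[0,\infty)$ be continuous and let $\eps>0$. There exist a continuous
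function $m:I\to[0,\infty)$ with
\[
\Phi-\eps\le m\le\Phi,
\]
a constant $C$, and connected simple planar graphs $G_N$ with at most $CN$
vertices, such that
\begin{equation}\label{main}
\big|\log\trel(G_N,\beta)-N\,m(\beta)\big|\le C\log N
\qquad\hbox{for all }\beta\in I,\ N\ge2 .
\end{equation}
In particular, $\trel(G_N,\beta)\le N^C$ whenever $\Phi(\beta)=0$.
\end{theorem}

The statement in the Introduction is obtained by taking $\Phi=1$ on $A$, $\Phi=0$
on $B$, and $\eps=1/2$.

\begin{proof}
Step 1. We construct one temperature window. By \eqref{Dprop} and
Proposition~\ref{Ppent}, the function $M(s)=D(W_s)$ is continuous, vanishes for
$|s|\ge S$, and is positive at $0$. Let $M_*=M(s_*)>0$ be its maximum.

Fix $\beta_0\in I$, $t>0$ and an integer $\ell\ge2$. Give the $i$-th edge of $C_5$
the parameters
\[
\ell_i=i\ell,\qquad a_i=\frac{t\,e^{is_*}}{2\rho(\beta_0)^{i\ell}} .
\]
The free energy \eqref{marg} of this skeleton equals
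\[
U_\beta(h)=t\sum_{i=1}^5e^{i\,s(\beta)}\,u_{i\ell,\beta}(\varphi_i),
\qquad
s(\beta)=s_*+\ell\log\frac{\rho(\beta)}{\rho(\beta_0)} .
\]
Let $\ell$ be large. By Propositions~\ref{Ppent}(b) and \ref{Ppath}, the depth
$D(U_\beta)$ is exactly zero whenever $|s(\beta)|\ge S$. For the remaining $\beta$
the weights $e^{is(\beta)}$ are bounded, so \eqref{Dprop} and
Proposition~\ref{Ppath} show that $D(U_\beta)-tM(s(\beta))$ tends to zero uniformly
as $\ell\to\infty$. Since $\rho$ is strictly increasing and $s(\beta_0)=s_*$, we
conclude that, as $\ell\to\infty$,
\begin{itemize}
\item[--] the support of $\beta\mapsto D(U_\beta)$ in $I$ shrinks to $\{\beta_0\}$;
\item[--] both $D(U_{\beta_0})$ and $\max_{\beta\in I}D(U_\beta)$ converge to $tM_*$.
\end{itemize}

Step 2. We fit the window under $\Phi$. Suppose that $\Phi(\beta_0)\ge\eps$, and
choose $t>0$ with
\[
\Phi(\beta_0)-\eps<tM_*<\Phi(\beta_0).
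\]
By Step 1 and the continuity of $\Phi$, a sufficiently large $\ell$ gives a
pentagon whose depth $m_{\beta_0}(\beta)=D(U_\beta)$ satisfies
\[
m_{\beta_0}\le\Phi\ \hbox{ on }I,\qquad m_{\beta_0}(\beta_0)>\Phi(\beta_0)-\eps .
\]
The function $m_{\beta_0}$ is continuous by \eqref{Dprop}.

\smallskip
Step 3. We combine the windows. If the compact set $\{\Phi\ge\eps\}$ is empty, take
$m=0$ and a graph with one vertex. Otherwise, finitely many of the relatively open
sets $\{m_{\beta_0}>\Phi-\eps\}$ cover it. Take as the skeleton the disjoint union
of the corresponding pentagons. By \eqref{Dprop}, its depth $m(\beta)$ is the
maximum of the chosen functions $m_{\beta_0}(\beta)$. Thus $m$ is continuous and
$\Phi-\eps\le m\le\Phi$ on $I$. Theorem~\ref{Trate} gives \eqref{main}.

The resulting graphs are simple and planar. To make them connected, join their
components in a chain by single edges between hubs. This preserves planarity. The
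number of added edges does not depend on $N$, so the Gibbs density, and hence
$\trel$, changes by a bounded factor.
\end{proof}

\begin{remark}
Estimate \eqref{main} also holds for the Langevin dynamics, whose Dirichlet form is
$\int|\nabla f|^2d\mu$. The upper bound follows from Lemma~\ref{Lgrad}. The test
function in the proof of Theorem~\ref{Trate} gives the lower bound when $D\ge3/N$.
In the remaining case use $f=\cos\theta_x$, whose Rayleigh quotient is $1$ because
$\theta_x$ is uniformly distributed.
\end{remark}

\begin{remark}
Estimate \eqref{main} holds as well for the worst-case total variation mixing time
$\tmix$ of the heat-bath dynamics. Reversibility gives $\tmix\ge(\log2)\,\trel$.
Conversely, with probability at least $7/8$ every spin has been updated by time
$C\log N$. Condition on such a sequence of update sites. Given the past, the last
update at $x$ has density at most $e^{2\beta\deg x}$ with respect to the uniform
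law. Hence the configuration has density at most $e^{6\beta|E|}$ with respect to
$\mu$. The $L^2$ contraction then yields $\tmix\le C\log N+CN\trel$.
\end{remark}

\section{Generalization. Finitely many spin values}

The phenomenon does not require continuous spins. The $q$-state clock model is
obtained by restricting the spins to $\T_q=(2\pi/q)\mathbb Z/2\pi\mathbb Z$. Denote the
relaxation time of its heat-bath dynamics by $\trel^{(q)}$.

\begin{theorem}\label{Tclock}
Let $\Phi$, $\eps$ and $G_N$ be as in Theorem~\ref{Tprofile}. There is $q_0$ such
that for every $q\ge q_0$
\[
\limsup_{N\to\infty}\ \sup_{\beta\in I}\
\Big|\frac1N\log\trel^{(q)}(G_N,\beta)-\Phi(\beta)\Big|\le2\eps .
\]
\end{theorem}

\begin{proof}
As before, the edges joining the components may be ignored. It suffices to show,
for a fixed skeleton, $U=U_\beta$ and $D=D(U)$, that
\begin{equation}\label{clock}
\big|\log\trel^{(q)}(G_N,\beta)-ND\big|\le C\,(N/q+\log q),
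\end{equation}
with $C$ independent of $q$. The weight of a path is now a Riemann sum for
$p_{\ell_e,\beta}$, with relative error $O(1/q)$. Therefore the hub marginal on
$\T_q^k$ is
\begin{equation}\label{margq}
\bar\mu(h)=Z^{-1}\exp\big(-NU(h)+O(N/q+1)\big).
\end{equation}

For the upper bound, replace the cubes by the points of $\T_q^k$. Call two points
adjacent if they differ by $2\pi/q$ in one coordinate. The comparison with a
product measure in Lemma~\ref{Llocal} now costs a factor $e^{C(N/q+1)}$, so
\eqref{step} holds with this factor in place of $C$. A continuous path can be
followed within distance $C/q$ by a chain of at most $q^k$ distinct, successively
adjacent points. The chain argument and \eqref{margq} give
$\trel^{(q)}\le q^{3k}\exp(ND+C(N/q+1))$.

For the lower bound, note that the conditional law $p$ of one spin is unimodal on
$\T_q$. Join each spin value to a fixed mode by an arc along which $p$ does not
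decrease. The Cauchy--Schwarz inequality gives
\begin{equation}\label{discr}
\Var_p(f)\le q^2\sum_{\{t,t'\}}\min\{p(t),p(t')\}\,(f(t)-f(t'))^2,
\end{equation}
where the sum is over adjacent pairs in $\T_q$. We may assume that $D\ge C_1/q$
for a large constant $C_1$, since $\trel^{(q)}\ge1$. Choose $h,h'$ in different
components of $\{U<b\}$, where $v=\max\{U(h),U(h')\}$ and $b=v+D-1/q$. Let $f$ be
the indicator of the component containing $h$, restricted to $\T_q^k$.

If $f$ differs at two adjacent points, the segment between them meets $\{U=b\}$.
Hence $U\ge b-C/q$ at both points. By \eqref{discr} and \eqref{margq},
\[
\E(f)\le Z^{-1}q^{k+2}\exp\big(-Nb+C(N/q+1)\big).
\]
For large $C_1$, we have $f=1$ at a grid point nearest to $h$ and $f=0$ at a grid
point nearest to $h'$. Thus $\Var_\mu(f)\ge Z^{-1}\exp(-Nv-C(N/q+1))$, and
\eqref{clock} follows.
\end{proof}

\begin{remark}\label{Rpotts}
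The mechanism behind Theorem~\ref{Tcycle} is absent for Ising and Potts spins. Let
the energy be the total coupling of the edges with unequal spins, and define the
depth by means of single-spin changes. Then the depth equals
\[
\min_{(A_j)}\ \max_j\ \sum_{x\in A_j,\ y\notin A_j}J_{xy},
\]
where $(A_j)$ runs over the sequences of sets that go from $\emptyset$ to $V$ by
changing one vertex at a time. For the upper bound, overwrite a given
configuration with a fixed colour on $A_j$. For the lower bound, follow the set
of vertices of the final colour along a path between two ground states. This
expression is non-decreasing in every coupling.
\end{remark}

\section*{Appendix: proofs of the propositions}

\begin{proof}[Proof of Proposition~\ref{Ppent}]
(a) Consider the twisted configuration $\varphi_1=\dots=\varphi_5=2\pi/5$. Modulo a
common rotation of the spins, the nearby configurations are parametrized by the
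real vectors $\varphi$ with $\sum_i\varphi_i=2\pi$. The function $-\sum_i\cos\varphi_i$
is strictly convex where all $|\varphi_i|<\pi/2$, and $2\pi/5<\pi/2$. So the twisted
configuration is a strict local minimum on this hyperplane. On a small sphere
around it, $W_0\ge-5\cos(2\pi/5)+\delta$ for some $\delta>0$. Every path to a
constant configuration crosses this sphere, and the constant configurations have
the lower energy $-5$. Therefore $D(W_0)\ge\delta$.

\smallskip
(b) Write $w_i=e^{is}$ and $U=\sum_iw_iu_i(\varphi_i)$. Let $j$ be the index of the
smallest weight, so that $w_j\le w_i/100$ for all $i\ne j$. We use the four
variables $\varphi_i$, $i\ne j$, as free coordinates, with
$\varphi_j=-\sum_{i\ne j}\varphi_i$. Note that $|u_j'|\le2$ and $|u_j''|\le2$.

Step 1. We locate the local minima. At a local minimum, for every $i\ne j$,
\[
w_iu_i'(\varphi_i)=w_ju_j'(\varphi_j),\qquad
w_iu_i''(\varphi_i)+w_ju_j''(\varphi_j)\ge0 .
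\]
These relations give $|\sin\varphi_i|\le0.03$ and $\cos\varphi_i\ge-0.03$. Hence the
point lies in the cube $\{|\varphi_i|\le\pi/3,\ i\ne j\}$. On this cube
$u_i''\ge0.49$ for $i\ne j$, so the Hessian of $U$ on a vector $\xi\in\mathbb R^4$ is
at least
\[
0.49\sum_{i\ne j}w_i\xi_i^2-2w_j\Big(\sum_{i\ne j}\xi_i\Big)^2
\ge(49-8)\,w_j|\xi|^2 .
\]
Thus $U$ is strictly convex on the cube. The origin is a critical point, because
the $u_i$ are even, and so it is the only one there. It follows that every local
minimum of $U$ on $\T^5$ is a constant configuration.

Step 2. The constant configurations form a circle, on which $U$ is constant. Let
$b>\min U$ and let $\Omega$ be a component of the open set $\{U<b\}$. Since $U=b$ on
$\partial\Omega$, the minimum of $U$ over $\overline\Omega$ is attained in $\Omega$. It is
a local minimum of $U$, so $\Omega$ contains the whole circle. Therefore $\{U<b\}$ is
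connected, and hence path connected, for every $b>\min U$. This gives $D(U)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Ppath}]
We have $\rho(0)=0$ and $\rho<1$. The derivative $\rho'(\beta)$ is the variance of
$\cos\varphi$ under $p_{1,\beta}$, which is positive. This proves the first
assertion.

The Fourier coefficients of $p_{1,\beta}$ are $\rho_n=I_n(\beta)/I_0(\beta)$, where
$I_n$ is the modified Bessel function, and $\rho_1=\rho$. We use the classical
inequality $0<I_{n+1}(\beta)<I_n(\beta)$, valid for $n\ge0$ and $\beta>0$; see
\cite{So}. Taking the $\ell$-fold convolution, we obtain
\[
p_{\ell,\beta}(\varphi)=1+2\rho^\ell\big(\cos\varphi+r_{\ell,\beta}(\varphi)\big),
\qquad
r_{\ell,\beta}(\varphi)=\sum_{n\ge2}(\rho_n/\rho)^\ell\cos n\varphi .
\]
In particular $u_{\ell,\beta}$ is even. Moreover,
\[
\|r_{\ell,\beta}\|_{C^2}\le C\,(\rho_2/\rho)^{\ell-1}\sum_{n\ge2}n^2\rho_n/\rho .
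\]
The last sum is bounded on $I$, because $p_{1,\beta}(\varphi)$ is smooth in both
variables and $\rho$ is bounded away from zero. By compactness, $\rho_2/\rho$ and
$\rho$ are bounded away from $1$ on $I$. Expanding the logarithm we find
\[
\|u_{\ell,\beta}+\cos\|_{C^2}\le C\big((\rho_2/\rho)^{\ell-1}+\rho^\ell\big)
\]
for large $\ell$, and the right-hand side tends to zero uniformly on $I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{COS} P. Caputo, S. Ott, A. Shapira, Relaxation time and topology in 1D
$O(N)$ models, preprint, 2024.

\bibitem{CS} C. Cosco, A. Shapira, Topologically induced metastability in a
periodic XY chain, \emph{J. Math. Phys.} 62 (2021).

\bibitem{Fi} M. E. Fisher, Transformations of Ising models, \emph{Phys. Rev.} 113
(1959).

\bibitem{Gi} J. Ginibre, General formulation of Griffiths' inequalities,
\emph{Comm. Math. Phys.} 16 (1970).

\bibitem{HKS} R. Holley, S. Kusuoka, D. Stroock, Asymptotics of the spectral gap
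with applications to the theory of simulated annealing, \emph{J. Funct. Anal.} 83
(1989).

\bibitem{HS} R. Holley, D. Stroock, Simulated annealing via Sobolev inequalities,
\emph{Comm. Math. Phys.} 115 (1988).

\bibitem{Ka} V. Kargin, Relaxation time is monotone in temperature in the
mean-field Ising model, \emph{Statist. Probab. Lett.} 81 (2011).

\bibitem{LPW} D. A. Levin, Y. Peres, E. L. Wilmer, \emph{Markov Chains and Mixing
Times}, American Mathematical Society, 2009.

\bibitem{Na} \c{S}. Nacu, Glauber dynamics on the cycle is monotone, \emph{Probab.
Theory Related Fields} 127 (2003).

\bibitem{So} R. P. Soni, On an inequality for modified Bessel functions, \emph{J.
Math. and Phys.} 44 (1965).

\bibitem{WSG} D. A. Wiley, S. H. Strogatz, M. Girvan, The size of the sync basin,
\emph{Chaos} 16 (2006).

\bibitem{WT} D. Witthaut, M. Timme, Braess's paradox in oscillator networks,
desynchronization and power outage, \emph{New J. Phys.} 14 (2012).

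\end{thebibliography}

\end{document}
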